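# Electronic Structure Calculations on a Quantum Computer with a Basis-Independent Number of Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Variational Quantum Eigensolver (VQE) obtains a molecular energy by preparing and measuring a trial state many times. Existing bounds on the number of repetitions grow with the number $N$ of orbitals. We give an exactly unbiased procedure that removes this growth for arbitrary orbital bases. Each repetition uses one orbital rotation on $O(N)$ qubits, and no two-electron integrals are needed. Consider $n$ electrons and nuclei in total, with bounded nuclear charges and a minimum internuclear distance. We prove that $O((\langle\hat H^2\rangle+n^2)/\epsilon^2)$ repetitions give the energy of any state to within $\epsilon$, with a constant independent of the basis. For states with $\langle\hat H^2\rangle=O(n^2)$, this is worst-case optimal among all measurements on copies of the state. For a bound ground state, $O(n^{5/3}/\epsilon^2)$ repetitions suffice, with no assumption on the spectral gap.

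## I. Introduction

The chemistry of a molecule is determined by the motion of its electrons in the field of its nuclei. For $\eta$ electrons and $K$ nuclei of charges $Z_A$ at positions $\mathbf R_A$, the Born–Oppenheimer Hamiltonian in atomic units is Eq. (1):

$$H=h_0+\sum_{i}(t_i-U_i)+\sum_{i<j}w_{ij},\qquad t=-\tfrac12\nabla^2,\quad U(\mathbf r)=\sum_A\frac{Z_A}{|\mathbf r-\mathbf R_A|},\quad w_{ij}=\frac1{|\mathbf r_i-\mathbf r_j|},\tag{1}$$

where $h_0$ is the nuclear repulsion and $U_i=U(\mathbf r_i)$. We write $T=\sum_it_i$ and $n=\eta+K$. We assume that $0<Z_A\le Z$ and that the nuclei are at least a distance $d>0$ apart. Throughout, $C$ denotes constants that depend only on $Z$ and $d$.

A calculation starts from $N$ orthonormal spin orbitals $\chi_p(x)$, where $x=(\mathbf r,\sigma)$. We require only that each has finite kinetic energy. A hat denotes the projection of an operator onto products of these orbitals, so that on antisymmetric states

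$$\hat H=h_0+\sum_{p,q}h_{pq}a_p^\dagger a_q+\tfrac12\sum_{p,q,r,s}h_{pqrs}a_p^\dagger a_q^\dagger a_ra_s.\tag{2}$$

Hartree–Fock theory (HF) minimises $\langle\hat H\rangle$ over single determinants. Full Configuration Interaction minimises it over all states, at exponential cost. The VQE (Peruzzo *et al.*, 2014) minimises it over states $\Psi$ prepared by a quantum circuit.

Innan *et al.*, 2023 organise the VQE into an algorithm called `QElectra`, which computes the integrals in Eq. (2), maps $\hat H$ to Pauli operators and minimises the measured energy. They report energies close to HF for five molecules and argue that resources are saved, but do not bound those resources. Their pipeline has two costly features.

1. **The Size of the Hamiltonian:** There are $O(N^4)$ integrals to compute and Pauli terms to measure.
2. **The Number of Repetitions:** Accurate energies need large bases. The known bounds on the number of repetitions, or *shots*, grow with the basis even when the molecule is fixed.

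We replace the integral, mapping and measurement stages by a procedure that returns one number $\mathcal E$ per shot, with mean exactly $\langle\hat H\rangle$. Let $E_0(m)$ be the lowest $m$-electron energy in the basis, and put

$$\Lambda=\big(\langle\hat H^2\rangle+n^2\big)^{1/2},\qquad E_*=\min\{E_0(\eta),E_0(\eta-1)\},\qquad \Delta=\|(\hat H-E_*)\Psi\|.\tag{3}$$

Our main result is that, for every basis and every state,

$$\operatorname{Var}\mathcal E\le C\big(\Lambda\Delta+n^{-1/3}\Lambda^2\big),\qquad \Delta\le C\Lambda.\tag{4}$$

This has three consequences.

1. **Independence of the Basis:** Neither $N$ nor any norm of $\hat H$ enters the shot count. To our knowledge, this is the first such guarantee for general orbital bases.
2. **Optimal Scaling with System Size:** States with $\langle\hat H^2\rangle=O(n^2)$ need $O(n^2/\epsilon^2)$ shots, and no measurement does better on this class.
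3. **Subquadratic Cost at the Ground State:** When also $\Delta=0$, the count falls to $O(n^{5/3}/\epsilon^2)$.

The remaining sections are arranged as follows.

In §II, we review earlier measurement schemes.

In §III, we give the algorithm and derive its mean and variance.

In §IV, we prove Eq. (4) and the lower bound, and compare them with earlier results.

In §V, we conclude.

## II. Literature Review

Table I summarises the closest work.

**Table I.** Earlier work on measuring electronic energies, and related constructions.

| Literature | Summary |
|---|---|
| Wecker *et al.*, 2015; Rubin *et al.*, 2018 | Measuring a Pauli expansion $\sum_k\mu_kP_k$ term by term takes $O((\sum_k\lvert\mu_k\rvert)^2/\epsilon^2)$ shots. |
| Babbush *et al.*, 2018 | With plane waves and their dual basis, the kinetic and potential energies are measured in their own eigenbases. At fixed density, $O(N^4/\epsilon^2)$ shots suffice. |
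| Huggins *et al.*, 2021; Gonthier *et al.*, 2022 | Factorising the integrals gives $O(N)$ orbital-rotation circuits. Shot counts are studied numerically and fitted to growing power laws. |
| Zhao *et al.*, 2021; Wan *et al.*, 2023; West *et al.*, 2026b | Matchgate shadows apply to any basis. The last paper proves the variance bound $O(N\lVert O_2\rVert^2+N^2\lVert O_4\rVert^2)$, where $O_2$ and $O_4$ are the parts of the observable of Majorana degree two and four. The powers of $N$ are tight for general observables. |
| Low, 2022; Koizumi *et al.*, 2026; West *et al.*, 2026a | Number-conserving shadows estimate individual density-matrix entries and determinant overlaps at a cost independent of $N$. For a one-body observable, the last paper bounds the variance by $2\eta+1$ times the squared Frobenius norm of its traceless part. For the kinetic energy, this norm diverges as the basis is completed. |
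| Luo & Cirac, 2024 | Empty extra modes and a numerically fitted isometry make the interaction approximately diagonal, for use in time evolution. This is the closest precedent for our circuit. |
| Kotowski & Oszmaniec, 2025 | Any measurement on a single system can be simulated with one ancilla qubit and success probability $1/8$. The proof uses the solution of the Kadison–Singer problem. |

## III. Theory

The Coulomb energy is a function of the electron positions, and Hardy's inequality bounds its fluctuations without reference to a basis. However, position has a continuum of outcomes, and we want to use only $O(N)$ qubits. We therefore take three steps.

1. Choose $O(N)$ random *detectors*, each sensitive to one position or one kinetic eigenvalue.
2. Give them efficiencies that allow all of them to operate in one circuit.
3. Divide each detection by its known efficiency.

We take $\Psi$ to be pure. Mixed $\eta$-electron states are covered by adding a purifying system on which no operator acts.

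### A. The algorithm

Fix an integer $M\ge2$, by default $M=N+2$. Let $e_p$ and $\tau_p$ be orthonormal eigenvectors and the eigenvalues of the kinetic matrix $\hat t$. Define

$$\kappa(x)=\sum_p|\chi_p(x)|^2,\qquad v(x)=\frac{\big(\overline{\chi_1(x)},\dots,\overline{\chi_N(x)}\big)^{\mathsf T}}{\sqrt{\kappa(x)}},\qquad r_0=\frac{\sqrt N}{\sqrt M+\sqrt N},\qquad \delta=\frac{1-r_0}{M}.$$

> **Algorithm 1: one shot of the energy measurement**
>
> 1. Form three independent groups $\mathcal G_0,\mathcal G_1,\mathcal G_2$, each of $M$ detectors with independent labels.
>    - For $s\in\mathcal G_0$, draw $p_s$ uniformly from $\{1,\dots,N\}$ and set $v_s=e_{p_s}$.
>    - For $s\in\mathcal G_1\cup\mathcal G_2$, draw $x_s=(\mathbf r_s,\sigma_s)$ with density $\kappa/N$ and set $v_s=v(x_s)$.
> 2. Within each group, for $s=1,\dots,M$, calculate
> $$R_s=(r_0+s\delta)\mathbb 1-\sum_{j<s}\lambda_jv_jv_j^\dagger,\qquad \frac1{\lambda_s}=\frac1{N\delta}+v_s^\dagger R_s^{-1}v_s.\tag{5}$$
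> 3. Let $\mathsf D$ be the $3M\times N$ matrix with rows $d_s^\dagger$, where $d_s=\sqrt{\lambda_s/3}\,v_s$. Prepare $\Psi$ and append $3M$ empty modes. Apply an orbital rotation that extends the one-particle isometry
> $$c\mapsto\big(\sqrt{\mathbb 1-\mathsf D^\dagger\mathsf D}\,c,\ \mathsf Dc\big).$$
> 4. Read the occupations $b_s\in\{0,1\}$ of the appended modes. With $\gamma_s=3N/(M\lambda_s)$, calculate
> $$X_0=\sum_{s\in\mathcal G_0}\gamma_sb_s\tau_{p_s},\qquad X_g=\sum_{s\in\mathcal G_g}\gamma_sb_sU(\mathbf r_s)\quad(g=1,2),\qquad X_{12}=\sum_{s\in\mathcal G_1,\,s'\in\mathcal G_2}\frac{\gamma_sb_s\,\gamma_{s'}b_{s'}}{|\mathbf r_s-\mathbf r_{s'}|}.$$
> 5. **Return** $\mathcal E=h_0+X_0-\tfrac12X_1-\tfrac12X_2+\tfrac12X_{12}$.

Fresh labels are drawn for every shot, and the average of $\mathcal E$ is passed to the optimiser.

In the first step, orthonormality gives $\mathbb E\,v_sv_s^\dagger=\mathbb 1/N$ in every group. The second step must keep $\mathsf D^\dagger\mathsf D$ below the identity without making the weights $\gamma_s$ large on average.

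**Lemma 1.** *In each group, $\sum_s\lambda_sv_sv_s^\dagger<\mathbb 1$ always holds. For every $s$ and every value of its label,*

$$\mathbb E\big[\lambda_s^{-1}\,\big|\,\text{label of }s\big]\le\frac{(\sqrt M+\sqrt N)^2}{N}.\tag{6}$$

*Proof.* Suppose that $R_s>0$, which is true for $s=1$, and put $G_s=R_s^{-1}$. Since $\lambda_sv_s^\dagger G_sv_s<1$, the matrix $R_s-\lambda_sv_sv_s^\dagger$ is positive definite, and hence so is $R_{s+1}$. At $s=M$ this is the first claim, because $r_0+M\delta=1$.

The Sherman–Morrison formula and Eq. (5) give

$$Q_s:=(R_s-\lambda_sv_sv_s^\dagger)^{-1}=G_s+N\delta\,G_sv_sv_s^\dagger G_s.$$

Put $Q_0=\mathbb 1/r_0$. Then $G_s^{-1}=Q_{s-1}^{-1}+\delta\mathbb 1$. Thus $G_s$ and $Q_{s-1}$ commute, $G_s\le Q_{s-1}$, and

$$Q_{s-1}-G_s=\delta Q_{s-1}G_s\ge\delta G_s^2.$$

Averaging over the $s$-th label with the earlier labels fixed gives

$$\mathbb E[Q_s\mid\text{earlier labels}]=G_s+\delta G_s^2\le Q_{s-1}.$$

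Therefore $\mathbb E\,G_s\le\mathbb E\,Q_{s-1}\le\mathbb 1/r_0$. The matrix $G_s$ is independent of the $s$-th label, and $|v_s|=1$. So the left side of Eq. (6) is at most $1/(N\delta)+1/r_0$, which equals the right side. ∎

The third step is therefore well defined. Under the Jordan–Wigner mapping, an orbital rotation of $m$ modes takes $O(m^2)$ nearest-neighbour gates and depth $O(m)$ (Kivlichan *et al.*, 2018). The default circuit has $4N+6$ qubits, $O(N^2)$ gates and depth $O(N)$. Two variants use fewer qubits.

- **Exactly $N$ qubits, with one layer of resets.** For $N\ge12$, take $M=\lfloor N/6\rfloor$. Rotate the span of the $d_s$ into the first $3M$ modes, reset the next $3M$ qubits, and use those as the empty modes. Operators on the first $3M$ modes act only on the first $3M$ qubits, so the reset does not change their expectations.
- **$N+1$ qubits, with repeated resets.** After $s-1$ detectors, the one-particle amplitudes left in the register are $Bc$, where $B^\dagger B=\mathbb 1-\sum_{j<s}d_jd_j^\dagger$. The vector $y=(B^\dagger)^{-1}d_s$ satisfies $|y|<1$ and $y^\dagger Bc=d_s^\dagger c$. Rotate the mode $y/|y|$ to the end of the register, couple it to the ancilla with amplitude $|y|$, and then read and reset the ancilla. This takes $O(N)$ gates per detector.

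### B. Mean and variance

Let $\Phi_i=\sum_{j\ne i}w_{ij}-U_i$ be the total potential felt by electron $i$. Define

$$\mathcal K=\sum_i\|\hat t_i\Psi\|^2,\qquad\mathcal P=\sum_i\|\Phi_i\Psi\|^2,\qquad\mathcal W=\sum_{i<j}\|w_{ij}\Psi\|^2,\qquad q=\frac{3(\sqrt M+\sqrt N)^2}{M-1}.$$

Always $q\ge3$. For $M=N+2$ we have $q\le12$, and for $M=\lfloor N/6\rfloor\ge 2$ we have $q\le96$. Hardy's inequality,

$$\int\frac{|g(\mathbf r)|^2}{|\mathbf r-\mathbf y|^2}\,d\mathbf r\le4\int|\nabla g|^2\,d\mathbf r,\tag{7}$$

shows that $\mathcal P$ is finite and that $\mathcal W\le4(\eta-1)\langle T\rangle$.

Write $\hat H=\sum_\alpha\hat h_\alpha$, where $\alpha$ runs over sets of at most two electrons, with $h_\emptyset=h_0$, $h_{\{i\}}=t_i-U_i$ and $h_{\{i,j\}}=w_{ij}$. Put $\hat H_i=\sum_{\alpha\ni i}\hat h_\alpha=\hat t_i+\hat\Phi_i$. The sum $\sum_i\hat H_i^2$ contains each product $\hat h_\alpha\hat h_\beta$ exactly $|\alpha\cap\beta|$ times. Hence, for any value of the constant $h_0$,

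$$\sum_{\alpha\cap\beta=\emptyset}\langle\hat h_\alpha\hat h_\beta\rangle=\langle\hat H^2\rangle-\sum_i\|\hat H_i\Psi\|^2+\sum_{i<j}\|\hat w_{ij}\Psi\|^2\le\langle\hat H^2\rangle+\mathcal W.\tag{8}$$

**Theorem 1.** *For every basis and state, $\mathbb E\,\mathcal E=\langle\hat H\rangle$ and*

$$\operatorname{Var}\mathcal E\le\operatorname{Var}_\Psi\hat H+q\,\mathcal K+\frac q2\,\mathcal P+\frac{(q-1)^2+1}2\,\mathcal W.\tag{9}$$

*For $M=N+2$, the right side is at most $\operatorname{Var}_\Psi\hat H+12\mathcal K+6\mathcal P+61\mathcal W$.*

*Proof.* Put $a(v)=\sum_p\overline{v_p}\,a_p$. After the rotation, the annihilator of detector $s$ equals $a(d_s)$ plus annihilators of initially empty modes. For distinct detectors, therefore,

$$\mathbb E[b_{s_1}\cdots b_{s_m}\mid\text{labels}]=\|a(d_{s_1})\cdots a(d_{s_m})\Psi\|^2.$$

The weights cancel the efficiencies. In first quantisation this reads

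$$\mathbb E\Big[\prod_{k=1}^m\gamma_{s_k}b_{s_k}\,\Big|\,\text{labels}\Big]=\frac1{M^m}\sum_{i_1,\dots,i_m\text{ distinct}}\Big\langle\prod_{k=1}^m\big(Nv_{s_k}v_{s_k}^\dagger\big)_{i_k}\Big\rangle.\tag{10}$$

Averaging over a kinetic label gives $\mathbb E[\tau_pNe_pe_p^\dagger]=\hat t$. Averaging over a position label gives $\mathbb E[f(x)Nv(x)v(x)^\dagger]=\hat f$, and likewise for functions of several independent positions. Thus

$$\mathbb EX_0=\langle T\rangle,\qquad\mathbb EX_1=\mathbb EX_2=\sum_i\langle U_i\rangle,\qquad\mathbb EX_{12}=\sum_{i\ne j}\langle w_{ij}\rangle,$$

which proves the first claim.

For the variance, take independent auxiliary variables $\xi_0,\xi_1,\xi_2$ with mean $1$ and second moment $M/(M-1)$. Set

$$\mathcal E'=h_0+\xi_0X_0-\tfrac12\xi_1X_1-\tfrac12\xi_2X_2+\tfrac12\xi_1\xi_2X_{12}.$$

Averaging $\mathcal E'$ over the $\xi_g$ returns $\mathcal E$, so $\mathbb E\,\mathcal E^2\le\mathbb E\,\mathcal E'^2$ by Jensen's inequality.

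Expand $\mathcal E'^2$ and apply Eq. (10). A term can involve a given group $g$ in three ways.

- *One detector.* Summing over it gives the factor $M\cdot M^{-1}\,\mathbb E\xi_g=1$.
- *Two different detectors.* Summing over them gives $M(M-1)M^{-2}\,\mathbb E\xi_g^2=1$.
- *The same detector twice.* Since $b_s^2=b_s$, one factor $\gamma_s$ remains. The rest of the term involves no other label of this group, so $\gamma_s$ may be replaced by its conditional mean. By Lemma 1, the resulting factor at label $\ell$ is
$$q_g(\ell)=\frac1{M-1}\sum_{s\in\mathcal G_g}\mathbb E[\gamma_s\mid\text{label of }s\text{ is }\ell]\in[0,q].$$

All terms are absolutely integrable by Eq. (7). The two position groups have the same function $q_1=q_2$, and we write $\omega_i=q_1(x_i)$.

Terms with no repeated detector add up to the left side of Eq. (8). Terms with a repeated detector in $\mathcal G_0$ come only from $X_0^2$ and contribute at most $q\mathcal K$. Terms with a repeated detector in $\mathcal G_1$ but not in $\mathcal G_2$ contribute

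$$\frac14\sum_i\Big\langle\omega_i\Big(U_i^2-2U_i\sum_{j\ne i}w_{ij}+\sum_{\substack{j,k\ne i\\ j\ne k}}w_{ij}w_{ik}\Big)\Big\rangle=\frac14\sum_i\Big\langle\omega_i\Big(\Phi_i^2-\sum_{j\ne i}w_{ij}^2\Big)\Big\rangle.$$

Exchanging the two groups gives the same amount. Terms with repeated detectors in both contribute $\frac12\sum_{i<j}\langle\omega_i\omega_jw_{ij}^2\rangle$. Adding these and using Eq. (8),

$$\mathbb E\,\mathcal E^2\le\langle\hat H^2\rangle+q\mathcal K+\frac12\sum_i\langle\omega_i\Phi_i^2\rangle+\frac12\sum_{i<j}\big\langle\big[1+(\omega_i-1)(\omega_j-1)\big]w_{ij}^2\big\rangle.$$

Since $0\le\omega_i\le q$ and $q\ge2$, Eq. (9) follows. ∎

Attraction and repulsion appear together inside $\Phi_i^2$. Their cancellation is what makes the bounds of §IV possible.

> **Sources of the ingredients.** Measuring kinetic and potential energy in their own representations is standard (Babbush *et al.*, 2018), and empty extra modes appear in Luo & Cirac, 2024. The density $\kappa/N$ is used in weighted least squares (Cohen & Migliorati, 2017). Inverse-probability weighting is due to Horvitz & Thompson, 1952. Lemma 1 adapts the barrier method of Batson *et al.*, 2012, in the averaged form of Cohen *et al.*, 2016. Below, we use two devices from the theory of stability of matter: dividing the particles into two sets (Lévy-Leblond, 1969), and separating a Yukawa potential from the Coulomb potential (Conlon *et al.*, 1988). The estimator and its variance bounds are the contribution of this paper.

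## IV. Results and Discussion

### A. A bound that is uniform in the basis

**Theorem 2.** *For every basis and state, $\Delta\le C\Lambda$ and*

$$\mathcal P+2\mathcal W\le Cn^{-1/3}\Lambda^2,\qquad\mathcal K\le2\mathcal P+C\Lambda\Delta.\tag{11}$$

*Consequently, $\operatorname{Var}\mathcal E\le Cq^2(\Lambda\Delta+n^{-1/3}\Lambda^2)$.*

Energy inequalities survive projection onto a basis, but operator inequalities cannot in general be squared. We obtain second moments by multiplying inequalities for two disjoint sets of electrons.

Split the Coulomb potential as $1/r=L(r)+Y(r)$, where $Y(r)=e^{-r}/r$. Then $L(0)=1$, and the Fourier transform $\tilde L(k)=4\pi/[k^2(1+k^2)]$ is positive. Put $u(\mathbf r)=\sum_AZ_AY(|\mathbf r-\mathbf R_A|)$.

For a set $I$ of electrons, consider the point charges $(z_a,\mathbf y_a)$ consisting of the nuclei and a charge $-2$ at each $\mathbf r_i$ with $i\in I$. Define the non-negative quantities

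$$T_I=\sum_{i\in I}t_i,\qquad S_I=\sum_{\substack{i,j\in I\\ i<j}}Y(|\mathbf r_i-\mathbf r_j|),\qquad D_I=\frac12\sum_{a,b}z_az_bL(|\mathbf y_a-\mathbf y_b|),$$

where the last sum includes $a=b$. Applying Eq. (7) to $e^{-\nu r/2}g$, with $r=|\mathbf r-\mathbf y|$ and $\nu>0$, gives

$$\int\frac{e^{-\nu r}}{r^2}|g|^2\le\int e^{-\nu r}\big(8|\nabla g|^2+2\nu^2|g|^2\big).\tag{12}$$

**Lemma 2.** *As quadratic forms, $u^2\le C(t+1)$. There is a constant $c_0=c_0(Z,d)$ such that, for every $I$,*

$$A_I:=h_0+c_0n+2\sum_{i\in I}(t_i-U_i)+4\sum_{\substack{i,j\in I\\i<j}}w_{ij}\ \ge\ B_I:=T_I+D_I+S_I+n.\tag{13}$$

*Proof.* Put $r_A=|\mathbf r-\mathbf R_A|$. The separation of the nuclei gives $m_0:=\sup_{\mathbf r}\sum_Ae^{-r_A}\le C$. By the Cauchy–Schwarz inequality and Eq. (12) with $\nu=1$,

$$u^2\le Z^2m_0\sum_A\frac{e^{-r_A}}{r_A^2}\le Z^2m_0^2(16t+2).$$

Since $u\le\zeta u^2+1/(4\zeta)$ for every $\zeta>0$, it follows that $u\le t/2+C$.

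The operator $A_I-2T_I-c_0n$ is the Coulomb energy of the charges $z_a$. Split it into its $L$ and $Y$ parts and drop the positive Yukawa repulsion between nuclei. This gives

$$A_I\ge2T_I+D_I-\tfrac12\sum_az_a^2+4S_I-2\sum_{i\in I}u(\mathbf r_i)+c_0n\ge T_I+D_I+4S_I+(c_0-C)n.$$

Take $c_0=C+1$. ∎

The next lemma uses the inequality of Lieb & Thirring, 1975. It states that a normalised antisymmetric wavefunction of spin-$\frac12$ particles, with density $\rho$ and kinetic energy $T_f$, satisfies $\int\rho^{5/3}\le C_{\rm LT}T_f$ for a universal constant $C_{\rm LT}$.

**Lemma 3.** *Fix the positions of a set $J$ of electrons, and let $F_J(\mathbf r)=2\sum_{j\in J}|\mathbf r-\mathbf r_j|^{-1}-U(\mathbf r)$. Let $f$ be a normalised antisymmetric wavefunction of at most $n$ other electrons, with density $\rho$ and kinetic energy $T_f$. Then*

$$\int\rho F_J^2\le Cn^{-1/3}(T_f+n)(D_J+S_J+n).\tag{14}$$

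*Proof.* Put $\Theta=n^{-1/3}(T_f+n)$. The Hölder and Lieb–Thirring inequalities give

$$\|\rho\|_{3/2}\le\|\rho\|_1^{1/6}\|\rho\|_{5/3}^{5/6}\le Cn^{1/6}T_f^{1/2}\le C\Theta.$$

Splitting the next integral at radius $R=n^{4/3}/(T_f+n)$, they also give

$$\sup_{\mathbf y}\int\frac{\rho(\mathbf r)}{|\mathbf r-\mathbf y|}\,d\mathbf r\le\frac nR+CT_f^{3/5}R^{1/5}\le C\Theta.\tag{15}$$

Write $F_J=F^L+2\sum_{j\in J}Y_j-u$. Here $Y_j=Y(|\mathbf r-\mathbf r_j|)$, and $F^L=-\sum_az_aL(|\mathbf r-\mathbf y_a|)$ is formed from the charges associated with $J$. It suffices to bound the square of each of the three parts.

*The long-range part.* Since $k^2\tilde L\le4\pi$, Plancherel's theorem gives $\|\nabla F^L\|_2^2\le8\pi D_J$. By the Hölder and Sobolev inequalities,

$$\int\rho\,(F^L)^2\le\|\rho\|_{3/2}\|F^L\|_6^2\le C\Theta D_J.$$

*The nuclear part.* Lemma 2 gives $\int\rho u^2\le C(T_f+n)\le C\Theta n$.

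*The electronic part.* For $j\ne k$, the triangle inequality gives

$$Y_jY_k\le Y(|\mathbf r_j-\mathbf r_k|)\Big(\frac1{|\mathbf r-\mathbf r_j|}+\frac1{|\mathbf r-\mathbf r_k|}\Big).$$

Hence $\sum_{j\ne k}\int\rho Y_jY_k\le C\Theta S_J$ by Eq. (15).

For the diagonal terms, let $m_1=\sup_{\mathbf r}\sum_{j\in J}e^{-2|\mathbf r-\mathbf r_j|}$. The triangle inequality and $e^{-2r}\le Y(r)$ give

$$m_1^2\le\sum_{j,k\in J}e^{-2|\mathbf r_j-\mathbf r_k|}\le n+2S_J,$$

so $m_1\le n^{-1/2}(n+2S_J)$. Applying Eq. (12) with $\nu=2$ in each variable of $f$,

$$\sum_j\int\rho Y_j^2\le m_1(16T_f+8n)\le C\Theta(n+S_J).$$

Adding the three parts proves Eq. (14). ∎

*Proof of Theorem 2.* Let $I$ be a uniformly random subset of the electrons and $J$ its complement.

**First moments.** Averaging Eq. (13) over $I$ gives $H+c_0n\ge T/2$. The same argument applies to $\eta-1$ electrons. Therefore

$$-c_0n\le E_*\le\langle\hat H\rangle\le\Lambda,\qquad\Delta\le C\Lambda,\qquad\mathcal W\le4n\langle T\rangle\le C\Lambda^2.$$

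**Second moments.** Projection preserves Eq. (13), so $\hat A_I\ge\hat B_I\ge0$. Operators for $I$ and for $J$ act on different tensor factors. Hence

$$\hat A_I\hat A_J-\hat B_I\hat B_J=(\hat A_I-\hat B_I)\hat A_J+\hat B_I(\hat A_J-\hat B_J)\ge0.$$

A term $h_\alpha$ with $\alpha\subseteq I$ has coefficient $2^{|\alpha|}$ in $A_I$. The event that $\alpha\subseteq I$ and $\beta\subseteq J$ has probability $2^{-|\alpha|-|\beta|}$ if $\alpha$ and $\beta$ are disjoint, and zero otherwise. Thus $\mathbb E_I\langle\hat A_I\hat A_J\rangle$ is the left side of Eq. (8), with $h_0$ replaced by $h_0+c_0n$. It follows that

$$\mathbb E_I\langle\hat B_I\hat B_J\rangle\le\|(\hat H+c_0n)\Psi\|^2+\mathcal W\le C\Lambda^2.\tag{16}$$

Every product of a summand of $\hat B_I$ with a summand of $\hat B_J$ is non-negative, so any of these products may be dropped.

**The potential terms.** For fixed coordinates of $J$, the function $\Psi$ is antisymmetric in the coordinates of $I$. Apply Lemma 3 to it, integrate over the coordinates of $J$, and use Eq. (16):

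$$\mathbb E_I\sum_{i\in I}\langle F_J(\mathbf r_i)^2\rangle\le Cn^{-1/3}\,\mathbb E_I\big\langle(\hat T_I+n)(\hat D_J+\hat S_J+n)\big\rangle\le Cn^{-1/3}\Lambda^2.$$

Given $i\in I$, the variables $2\cdot\mathbf 1[j\in J]$ for $j\ne i$ are independent, with mean and variance $1$. The conditional mean of $F_J(\mathbf r_i)^2$ is therefore $\Phi_i^2+\sum_{j\ne i}w_{ij}^2$. So the left side equals $(\mathcal P+2\mathcal W)/2$, which proves the first half of Eq. (11).

**The kinetic term.** Keeping only $\hat T_I\hat T_J$ in Eq. (16) gives $\sum_{i\ne j}\langle\hat t_i\hat t_j\rangle\le C\Lambda^2$. Hence $\|\hat T\Psi\|\le\sqrt{\mathcal K}+C\Lambda$.

The operator $\hat H-\hat H_i$ is the Hamiltonian of the other $\eta-1$ electrons. It commutes with $\hat t_i\ge0$, and it is at least $E_*$ on functions antisymmetric in those electrons. Thus $\langle\hat t_i(\hat H-\hat H_i-E_*)\rangle\ge0$. Summing over $i$ gives

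$$\Delta\|\hat T\Psi\|\ge\operatorname{Re}\langle\hat T\Psi,(\hat H-E_*)\Psi\rangle\ge\sum_i\operatorname{Re}\langle\hat t_i\Psi,\hat H_i\Psi\rangle\ge\mathcal K-\sqrt{\mathcal K\mathcal P}\ge\frac{\mathcal K-\mathcal P}2.\tag{17}$$

Therefore $\mathcal K\le\mathcal P+2\Delta\sqrt{\mathcal K}+C\Lambda\Delta$. Using $2\Delta\sqrt{\mathcal K}\le\mathcal K/2+2\Delta^2$ and $\Delta\le C\Lambda$ proves the second half of Eq. (11).

Finally, $\operatorname{Var}_\Psi\hat H\le\Delta^2\le C\Lambda\Delta$. Substituting into Theorem 1 completes the proof. ∎

By Chebyshev's inequality, the mean of $\lceil3\operatorname{Var}\mathcal E/\epsilon^2\rceil$ shots is within $\epsilon$ of the energy with probability at least $2/3$. Taking medians reduces the failure probability at logarithmic cost. Theorems 1 and 2 therefore give the following counts.

**Corollary.** *In any basis, and with any of the three circuits of §III at $q=O(1)$, the following numbers of shots suffice for error $\epsilon\le1$.*

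1. *$O(\Lambda^2/\epsilon^2)$ for every state. This is $O(n^2/\epsilon^2)$ when $\langle\hat H^2\rangle=O(n^2)$.*
2. *$O(n^{5/3}/\epsilon^2)$ when $\langle\hat H^2\rangle=O(n^2)$ and either $\Delta=O(n^{2/3})$ or $\operatorname{Var}_\Psi\hat H+\mathcal K=O(n^{5/3})$.*

Call a ground state *bound* if $E_0(\eta)\le\min\{0,E_0(\eta-1)\}$. Such a state has $\Delta=0$ and $|E_0(\eta)|\le c_0n$, so the second case applies. A single shot then gives its energy per particle with root-mean-square error $O(n^{-1/6})$.

### B. Optimality

The appearance of $\langle\hat H^2\rangle$ is unavoidable. A single-copy estimator that is unbiased on all states can be dilated to an observable $O$ whose projection is $\hat H$. Its second moment is then $\|O\Psi\|^2\ge\|\hat H\Psi\|^2$. The standard two-state argument gives a lower bound that also covers biased and collective measurements.

**Theorem 3.** *For every even $n$ there is a system of hydrogen atoms, together with a basis, with the following property. Any measurement on copies of $\Psi$ that estimates the energy to within $\epsilon\le c_1n$ with probability $2/3$, for all states with $\langle\hat H^2\rangle\le c_2n^2$, needs $\Omega(n^2/\epsilon^2)$ copies. Here $c_1,c_2>0$ are absolute constants.*

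*Proof.* Take $\eta=K=n/2$ and place the protons at least a distance $3$ apart. Give each atom the same two orthonormal radial spin-up orbitals, supported in the unit ball around it. Choose them to diagonalise $t-1/r$ on their span, with eigenvalues $\varepsilon_1<\varepsilon_2$.

Orbitals on different atoms have disjoint supports, so $\hat H$ conserves the electron number on each atom. With one electron per atom, all interatomic terms cancel by Newton's theorem. The determinant $\Psi_k$ that occupies orbital $k$ on every atom is therefore an eigenstate with energy $K\varepsilon_k$.

Put $\Gamma=K(\varepsilon_2-\varepsilon_1)$. For $\epsilon\le\Gamma/3$, choose $\theta$ with $\Gamma\sin2\theta=3\epsilon$, and let

$$\Psi_\pm=\cos(\tfrac\pi4\pm\theta)\,\Psi_1+\sin(\tfrac\pi4\pm\theta)\,\Psi_2.$$

Both states have $\langle\hat H^2\rangle=O(n^2)$. Their energies differ by $3\epsilon$, and their overlap is $\cos2\theta$. A successful estimator on $m$ copies distinguishes them with probability $2/3$, which requires trace distance at least $1/3$. Hence

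$$\frac19\le1-\cos^{2m}2\theta\le m\sin^22\theta=\frac{9m\epsilon^2}{\Gamma^2},$$

and $m\ge\Gamma^2/(81\epsilon^2)$. ∎

### C. Comparison and limitations

**Table II.** Proved shot counts for energy error $\epsilon$, up to constant factors.

| Method | Basis | Shots $\times\ \epsilon^2$ |
|---|---|---|
| Pauli terms | Any | $(\sum_k\lvert\mu_k\rvert)^2$ |
| Babbush *et al.*, 2018 | Periodic plane waves, fixed density | $N^4$ |
| West *et al.*, 2026b | Any | $N\lVert O_2\rVert^2+N^2\lVert O_4\rVert^2$ |
| **Algorithm 1, any state** | Any | $\langle\hat H^2\rangle+n^2$ |
| **Algorithm 1, bound ground state** | Any | $n^{5/3}$ |

For the ground state of a fixed molecule, the earlier general bounds diverge as the basis is completed, while ours stays bounded. The gain persists when $N$ grows in proportion to the molecule. A neutral molecule has $n\le2N$, so our entire bound $O(n^2)$ is at most of the order of the prefactor of $\|O_4\|^2$ in the shadow bound.

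The result has three limitations.

1. **Constants:** These have not been optimised. When $\Delta=0$, Eq. (17) gives $\mathcal K\le\mathcal P$. With $Z_{\rm tot}=\sum_AZ_A$, Eq. (7) gives $\mathcal P\le8(Z_{\rm tot}^2+(\eta-1)^2)\langle T\rangle$. For $M=N+2$ and any geometry, this yields the explicit bound
$$\operatorname{Var}\mathcal E\le18\mathcal P+61\mathcal W\le144\,(Z_{\rm tot}^2+\eta^2)\langle T\rangle.$$
This is large when core electrons are present, and existing schemes may well be cheaper in small bases.

2. **Classical Work:** The algorithm needs the kinetic matrix, values of the orbitals, and samples from the densities $|\chi_p|^2$. For $M=\Theta(N)$, direct evaluation of Eq. (5) takes $O(N^4)$ arithmetic operations per shot. This work does not depend on the state and can be done in advance.

   It falls to $O(N^3)$ if each group uses the common efficiency $\lambda=\|\sum_sv_sv_s^\dagger\|^{-1}$. The matrix Chernoff bound (Tropp, 2015) gives $\mathbb E\|\sum_{j\ne s}v_jv_j^\dagger\|\le(e-1)M/N+\log N$. The proofs then apply with $q=O(\log N)$, which multiplies the shot count by $O(\log^2N)$.

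3. **Scope:** The theorems concern noiseless energy evaluation from copies of a state. They do not guarantee that an ansatz contains the ground state or that an optimiser finds it, and so they do not establish an overall advantage over classical methods. Theorem 3 does not apply to algorithms that run the preparation circuit and its inverse coherently.

## V. Conclusion

The number of measurements in a VQE energy evaluation need not grow with the orbital basis. One random orbital rotation on $O(N)$ qubits gives an unbiased estimate of the molecular energy without any two-electron integrals. For states with $\langle\hat H^2\rangle=O(n^2)$, it needs $O(n^2/\epsilon^2)$ shots, which is optimal in the worst case. For bound ground states, it needs $O(n^{5/3}/\epsilon^2)$.

It remains open whether the exponent $5/3$ can be lowered, and whether basis independence is possible with orbital rotations alone, without extra modes or resets.

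## References

- Babbush, R., Wiebe, N., McClean, J., McClain, J., Neven, H. & Chan, G. K.-L. (2018). *Phys. Rev. X* **8**, 011044.
- Batson, J., Spielman, D. A. & Srivastava, N. (2012). *SIAM J. Comput.* **41**, 1704.
- Cohen, A. & Migliorati, G. (2017). *SMAI J. Comput. Math.* **3**, 181.
- Cohen, M. B., Musco, C. & Pachocki, J. (2016). arXiv:1604.05448.
- Conlon, J. G., Lieb, E. H. & Yau, H.-T. (1988). *Commun. Math. Phys.* **116**, 417.
- Gonthier, J. F. *et al.* (2022). *Phys. Rev. Research* **4**, 033154.
- Horvitz, D. G. & Thompson, D. J. (1952). *J. Amer. Statist. Assoc.* **47**, 663.
- Huggins, W. J. *et al.* (2021). *npj Quantum Inf.* **7**, 23.
- Innan, N., Khan, M. A.-Z. & Bennai, M. (2023). arXiv:2305.07902.
- Kivlichan, I. D. *et al.* (2018). *Phys. Rev. Lett.* **120**, 110501.
- Koizumi, Y., Wada, K., Takama, T. P. & Yoshioka, N. (2026). arXiv:2606.30601.
- Kotowski, M. & Oszmaniec, M. (2025). arXiv:2501.09339.
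- Lévy-Leblond, J.-M. (1969). *J. Math. Phys.* **10**, 806.
- Lieb, E. H. & Thirring, W. E. (1975). *Phys. Rev. Lett.* **35**, 687.
- Low, G. H. (2022). arXiv:2208.08964.
- Luo, M. & Cirac, J. I. (2024). arXiv:2407.04432.
- Peruzzo, A. *et al.* (2014). *Nat. Commun.* **5**, 4213.
- Rubin, N. C., Babbush, R. & McClean, J. (2018). *New J. Phys.* **20**, 053020.
- Tropp, J. A. (2015). *Found. Trends Mach. Learn.* **8**, 1, Theorem 5.1.1.
- Wan, K., Huggins, W. J., Lee, J. & Babbush, R. (2023). *Commun. Math. Phys.* **404**, 629.
- Wecker, D., Hastings, M. B. & Troyer, M. (2015). *Phys. Rev. A* **92**, 042303.
- West, M., Cerezo, M. & Larocca, M. (2026a). arXiv:2606.27254.
- West, M., Chang, S. Y., Coffman, L., Larocca, M. & Cerezo, M. (2026b). arXiv:2609.40173.
- Zhao, A., Rubin, N. C. & Miyake, A. (2021). *Phys. Rev. Lett.* **127**, 110504.
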